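# Total variation denoising by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp oracle inequality of Hütter and Rigollet for total variation denoising on a connected graph. Up to a constant vector, the estimation error is the divergence of a bounded flow whose sign never opposes a jump of the estimator. Splitting this flow in two and completing one square gives the inequality with its stated constants. On grids, a bisection argument replaces the spectral analysis of the Laplacian and treats all dimensions at once.

## 1. Introduction

The total variation (TV) denoiser of [ROF92] attains near optimal rates for Hölder, cartoon and bi-isotonic images. Hütter and Rigollet [HR16] derived these rates from a single oracle inequality, their Theorem 2. This paper gives a simpler proof of that theorem and of its specialization to grids.

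Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and $m$ edges. The data are
$$
y=\theta^*+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n),
$$
and the loss of an estimator $\hat\theta$ of $\theta^*\in\mathbb R^n$ is $\mathsf{MSE}(\hat\theta)=n^{-1}\|\hat\theta-\theta^*\|^2$. Orient the edges and let $D\in\mathbb R^{m\times n}$ be the incidence matrix, so that $(D\theta)_j=\theta_i-\theta_{i'}$ when edge $j$ goes from $i$ to $i'$. The TV denoiser is
$$
\hat\theta=\operatorname*{argmin}_{\theta\in\mathbb R^n}\ \frac1n\|\theta-y\|^2+2\lambda\|D\theta\|_1. \tag{1}
$$
The penalty is printed as $\lambda\|D\theta\|_1$ in [HR16], but the proof there starts from the optimality condition of (1). The factor 2 has to be restored, since the theorem is false without it (Appendix B).

Think of $w\in\mathbb R^m$ as a flow on the edges, with divergence $D^\top w$. The residual $y-\hat\theta$ is the divergence of a flow that is bounded by $n\lambda$ and attains this bound wherever $\hat\theta$ jumps. With high probability, the centered noise is also the divergence of a flow bounded by $n\lambda$. Subtracting the second flow from the first therefore cannot reverse its direction across a jump. This gives a formula for the error from which the oracle inequality can be read off term by term.

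### 1.1 Notation

We write $[k]=\{1,\dots,k\}$, identify $E$ with $[m]$, and let $\|\cdot\|$ denote the Euclidean norm. For $T\subseteq[m]$, the vector $w_T$ agrees with $w$ on $T$ and vanishes elsewhere. The orthogonal projection onto the constant vectors is $\Pi$. Since $G$ is connected, these vectors form the kernel of $D$, and the Moore–Penrose inverse satisfies $D^\dagger D=I-\Pi$. The symbol $\lesssim$ hides an absolute constant.

### 1.2 Previous work

The proof in [HR16] follows the usual scheme for sharp Lasso bounds [KLT11, DHL17], as do the later treatments [BT16, OvdG19]. The scheme has four steps:

1. Derive a "basic inequality" comparing $\hat\theta$ with a candidate $\bar\theta$.
2. Bound the stochastic term $\langle\varepsilon,\hat\theta-\bar\theta\rangle$.
3. Rearrange three $\ell_1$ norms by triangle inequalities on $T$ and $T^c$.
4. Absorb the resulting multiple of $\|\hat\theta-\bar\theta\|$.

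We replace these steps by one completed square, display (5) below. We keep the optimality condition, a Gaussian union bound and the definition of the compatibility factor.

The closest argument we know is that of Oymak and Hassibi [OH13]. They subtract a subgradient at $\theta^*$ from one at $\hat\theta$ and bound the error by the distance from the noise to the scaled subdifferential at $\theta^*$. This corresponds to the case $\bar\theta=\theta^*$, $T=\operatorname{supp}(D\theta^*)$. Completing a square against a dual vector is also familiar from inverse problems [BO04]. The description of the residual as a divergence is classical [Cha04]; see [Jun19, CG26] for its use on graphs.

For grids, [HR16] diagonalize the Laplacian and estimate trigonometric sums, with separate arguments for dimension two, higher dimensions and the hypercube. The later proof in [SWHT21] is also spectral. Appendix C of [HR16] offers a second route, which relies on the Haar coefficient decay theorem of [NW13] and loses a logarithmic factor. We use Haar vectors too, in the unbalanced form of [GS97], but we need no decay theorem and incur no such loss. The idea of moving mass between the halves of recursively bisected boxes comes from optimal matching [AKT84], and it has a counterpart in hierarchical oblivious routing [Räc02].

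Using deeper tools, Zhang [Zha26] obtains the exact order $(\log n)^{3/4}$ of a related norm of the noise in two dimensions, together with elementwise error bounds. We do not recover those results.

## 2. Sharp oracle inequality

The statement involves the two graph parameters of [HR16]. We allow some freedom in the first one, which costs nothing in the proof and will be useful on grids.

**Definition 1** (Routing matrix, inverse scaling factor, compatibility factor). A *routing matrix* is a matrix $S=[s_1,\dots,s_m]\in\mathbb R^{n\times m}$ such that $SD=I-\Pi$. Its *inverse scaling factor* is $\rho(S)=\max_j\|s_j\|$. The *compatibility factor* of a nonempty set $T\subseteq[m]$ is
$$
\kappa_T=\inf_{\theta:\,(D\theta)_T\ne0}\frac{\sqrt{|T|}\,\|\theta\|}{\|(D\theta)_T\|_1},
$$
and $\kappa_\emptyset=1$.

Thus $S^\top x$ is a flow with divergence $x-\Pi x$. The choice $S=D^\dagger$ is always available.

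**Theorem 2** (Sharp oracle inequality). *Let $S$ be a routing matrix, $\rho\ge\rho(S)$ and $\delta\in(0,1)$, and set*
$$
\lambda=\frac{\sigma\rho}{n}\sqrt{2\log(em/\delta)}.
$$
*With probability at least $1-2\delta$, the estimator (1) satisfies, simultaneously for all $\bar\theta\in\mathbb R^n$ and $T\subseteq[m]$,*
$$
\frac1n\|\hat\theta-\theta^*\|^2\le\frac1n\|\bar\theta-\theta^*\|^2+4\lambda\|(D\bar\theta)_{T^c}\|_1+\frac{8\sigma^2}{n}\frac{|T|\rho^2}{\kappa_T^2}\log\frac{em}{\delta}+\frac{2\sigma^2}{n}\log\frac e\delta. \tag{2}
$$

The proof is in Subsection A.1.

Taking $S=D^\dagger$ and $\rho=\rho(D^\dagger)$ gives [HR16, Theorem 2], with 2 in place of 8 in the last term. The extreme choices $T=\emptyset$ and $T=\operatorname{supp}(D\bar\theta)$ give bounds in terms of the total variation of $\bar\theta$ and of its number of jumps, respectively.

For applications, we need only the following bound on $\kappa_T$, a variant of [HR16, Lemma 3].

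**Lemma 3.** *If $G$ has maximal degree $\Delta$, then $\kappa_T^{-2}\le2\Delta$ for every $T$.*

*Proof.* By the Cauchy–Schwarz inequality and $(s-t)^2\le2s^2+2t^2$,
$$
\|(D\theta)_T\|_1^2\le|T|\,\|D\theta\|^2\le2\Delta|T|\,\|\theta\|^2.\qquad\square
$$

## 3. TV denoising on grids

Now let $G$ be the nearest neighbor graph on $[N]^d$, where $N,d\ge2$ and $n=N^d$. Since Theorem 2 accepts any routing matrix, we do not have to estimate $D^\dagger$. Put
$$
r=\begin{cases}\frac34\lceil\log_2N\rceil,& d=2,\\[2pt] \frac92,& d\ge3.\end{cases}
$$

**Proposition 4.** *The grid $[N]^d$ has a routing matrix with $\rho(S)^2\le r$.*

The construction is in Subsection A.2. Together with Theorem 2 and Lemma 3, it gives the following bound.

**Corollary 5.** *Let $\delta\in(0,1)$ and $\lambda=2\sigma\sqrt{r\log(en/\delta)}/n$. With probability at least $1-2\delta$, the TV denoiser on $[N]^d$ satisfies*
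$$
\mathsf{MSE}(\hat\theta)\le\inf_{\bar\theta,\,T}\Big\{\frac1n\|\bar\theta-\theta^*\|^2+4\lambda\|(D\bar\theta)_{T^c}\|_1+\frac{64\,dr\sigma^2|T|}{n}\log\frac{en}{\delta}\Big\}+\frac{2\sigma^2}{n}\log\frac e\delta.
$$
*In particular, for $d=2$ and $L=\log(en/\delta)$,*
$$
\mathsf{MSE}(\hat\theta)\lesssim\frac{\min\{\sigma L\|D\theta^*\|_1,\ \sigma^2L^2\|D\theta^*\|_0\}+\sigma^2\log(e/\delta)}{n}.
$$

*Proof.* Define $\rho>0$ by $\rho^2\log(em/\delta)=2r\log(en/\delta)$. Since $m\le n^2$, we have $\rho^2\ge r$, so Theorem 2 applies to the matrix of Proposition 4. Lemma 3 gives $\kappa_T^{-2}\le4d$. For the last display, take $\bar\theta=\theta^*$ and either $T=\emptyset$ or $T=\operatorname{supp}(D\theta^*)$. $\square$

This contains the oracle inequalities of [HR16] for the two-dimensional grid, for higher dimensions and for the hypercube (their Corollaries 5, 7 and 9), with explicit constants.

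## Appendix A. Proofs

### A.1 Proof of the main theorem

We prove inequality (2) of Theorem 2. Put $\tau=n\lambda$ and $\xi=S^\top\varepsilon$, so that $\varepsilon=\Pi\varepsilon+D^\top\xi$. Each $\xi_j$ is a centered Gaussian of variance at most $\sigma^2\rho^2$, and $\|\Pi\varepsilon\|$ is distributed as $|\mathcal N(0,\sigma^2)|$. By the tail bound $\mathbb P(|\mathcal N(0,1)|>t)\le2e^{-t^2/2}$ and a union bound, with probability at least $1-2\delta$,
$$
\|\xi\|_\infty\le\tau,\qquad\|\Pi\varepsilon\|^2\le2\sigma^2\log(e/\delta). \tag{3}
$$
We work on this event.

The first order condition for (1) [Roc70, Theorems 23.8 and 23.9] says that $y-\hat\theta=D^\top z$ for some $z$ with $|z_j|\le\tau$ and $z_j(D\hat\theta)_j=\tau|(D\hat\theta)_j|$ for all $j$. Hence the flow $w=z-\xi$ satisfies
$$
\theta^*-\hat\theta=D^\top w-\Pi\varepsilon,\qquad|w_j|\le2\tau,\qquad w_j(D\hat\theta)_j\ge0. \tag{4}
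$$
Given $T$ and $\bar\theta$, split the error as $\theta^*-\hat\theta=a+b$, where $a=D^\top w_{T^c}$ and $b=D^\top w_T-\Pi\varepsilon$. Then
$$
\begin{aligned}
\|\theta^*-\hat\theta\|^2&=2\langle a,\theta^*-\hat\theta\rangle-\|a\|^2+\|b\|^2\\
&\le\|\theta^*-\bar\theta\|^2+2\langle a,\bar\theta-\hat\theta\rangle+\|b\|^2,
\end{aligned} \tag{5}
$$
because the second line exceeds the first by $\|\theta^*-\bar\theta-a\|^2$. By (4),
$$
2\langle a,\bar\theta-\hat\theta\rangle=2\sum_{j\notin T}\big[w_j(D\bar\theta)_j-w_j(D\hat\theta)_j\big]\le4\tau\|(D\bar\theta)_{T^c}\|_1.
$$
Finally, $\|D^\top w_T\|=\max_{\|u\|=1}\langle w_T,Du\rangle\le2\tau\sqrt{|T|}/\kappa_T$ by (4) and the definition of $\kappa_T$. A divergence is orthogonal to the constants, so
$$
\|b\|^2=\|D^\top w_T\|^2+\|\Pi\varepsilon\|^2\le\frac{4\tau^2|T|}{\kappa_T^2}+2\sigma^2\log\frac e\delta.
$$
Since $4\tau^2=8\sigma^2\rho^2\log(em/\delta)$, dividing (5) by $n$ gives (2). $\square$

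### A.2 Construction of a routing matrix for the grid

We prove Proposition 4, which asserts that $[N]^d$ has a routing matrix with $\rho(S)^2\le r$. Orient each edge toward the larger coordinate. A *box* is a product of $d$ integer intervals, and the length of a side is its number of points.

*Bisection.* Starting from $[N]^d$, cut each box $B$ with more than one vertex into two halves, by dividing a longest side, of length $\ell_B$, into lengths $\lfloor\ell_B/2\rfloor$ and $\lceil\ell_B/2\rceil$. Since $\lfloor\ell/2\rfloor\ge\ell/3$ for $\ell\ge2$, induction shows that every side of every box $B$ so obtained has length at least $\ell_B/3$.

The process ends after $n-1$ cuts. For each box $B$ that is cut, let $h_B$ be a unit vector supported on $B$, constant on each half, and with sum zero. Two distinct such boxes are either disjoint, or one lies in a half of the other. The $n-1$ vectors $h_B$ are therefore orthonormal, and $\sum_Bh_Bh_B^\top=I-\Pi$.

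*Flows.* The box $B$ is a disjoint union of $|B|/\ell_B$ paths parallel to the divided side, and $h_B$ restricts to the same vector $g\in\mathbb R^{\ell_B}$ on each of them. Thus $\sum_kg_k=0$ and $\|g\|^2=\ell_B/|B|$. Let the flow $f_B$ equal $g_1+\dots+g_k$ on the $k$th edge of each of these paths, and zero on all other edges. Then
$$
D^\top f_B=h_B,\qquad\|f_B\|_\infty^2\le\frac{\|g\|_1^2}{4}\le\frac{\ell_B^2}{4|B|}.
$$
Consequently $S=\sum_Bh_Bf_B^\top$ satisfies $SD=I-\Pi$, and orthonormality gives $\|s_j\|^2=\sum_B(f_B)_j^2$.

*Summation.* A box contributes to this sum only if it contains edge $j$ and its divided side is parallel to $j$. Such boxes are nested. List their lengths $\ell_B$ as $\ell_1<\dots<\ell_K$. From $\ell_1\ge2$ and $\ell_k\le\lceil\ell_{k+1}/2\rceil$ we get $2^{k-1}<\ell_k\le N$.

If $d=2$, then $|B|\ge\ell_B^2/3$, so
$$
\|s_j\|^2\le\tfrac34K\le\tfrac34\lceil\log_2N\rceil.
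$$
If $d\ge3$, then $|B|\ge\ell_B^3/9$, so
$$
\|s_j\|^2\le\sum_{k=1}^K\frac{9}{4\ell_k}\le\frac94\sum_{k\ge1}2^{1-k}=\frac92.\qquad\square
$$

## Appendix B. Normalization of the penalty

We check that the factor 2 in (1) is necessary for [HR16, Theorem 2], so that restoring it does not weaken a valid statement.

Let $G$ be the star on $n$ vertices, and take $\theta^*=0$ and $\delta=1/4$. The columns of $D^\dagger$ are, up to sign, the centered indicator vectors of the leaves, so $\rho(D^\dagger)\le1$. Suppose the penalty were $\lambda\|D\theta\|_1$, with $\lambda$ as in Theorem 2 and $\rho=\rho(D^\dagger)$. At each leaf $i$, the first order condition would give
$$
|y_i-\hat\theta_i|\le\frac{n\lambda}{2}\le\Big(\frac12+o(1)\Big)\sigma\sqrt{2\log n}.
$$
The maximum of $|y_i|$ over the leaves, divided by $\sigma\sqrt{2\log n}$, tends to 1 in probability. Hence $\|\hat\theta\|\to\infty$ in probability as $n\to\infty$. On the other hand, the oracle inequality of [HR16] with $\bar\theta=0$ and $T=\emptyset$ would give $\|\hat\theta\|^2\le8\sigma^2\log(4e)$ with probability at least $1/2$ for every $n$, a contradiction.

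If the penalty is written as $\lambda\|D\theta\|_1$, the prescribed value of $\lambda$ should therefore be doubled. The grid corollaries of [HR16] are unaffected, since they specify $\lambda$ only up to a constant.
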